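# Random walks on strict partitions: the sharp rate of convergence and a pathwise unique equation for the limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petrov proved that the up/down chains on strict partitions of $n$ converge to a diffusion on the infinite simplex, and he described its pre-generator as a formal operator on polynomials. We find the exact worst-case rate of this convergence, for whole paths: it is $n^{-(p-1)/(2p)}$ in $\ell^p$, for $1\le p\le2$. The approximation holds in $\ell^1$ if and only if the initial partition has $o(\sqrt n)$ parts, and in equilibrium the $\ell^1$ error is $O(\log n/\sqrt n)$. We also prove that, from every initial point, the limit is the unique strong solution of an explicit infinite system of singular stochastic equations. Its positive coordinates never collide, and it has a phase transition at $\alpha=2$.

## 1. Introduction

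### 1.1 The model and previous results

Fix $\alpha>0$ and put $\theta=\alpha/2$. Let $\mathbb S_n$ be the set of strict partitions of $n$. The number of parts of $\lambda\in\mathbb S_n$ is $\ell=\ell(\lambda)\le\sqrt{2n}$.

The up kernel $p^\uparrow$ adds a box to row $i\le \ell+1$ with probability $a_i(\lambda)/(n+\theta)$. The down kernel $p^\downarrow$ removes a box from row $i\le\ell$ with probability $d_i(\lambda)/n$. Here
$$
\begin{aligned}
a_i(\lambda)&=w(\lambda_i)\prod_{j\le\ell,\ j\ne i}\Big(1+\frac{2\lambda_j}{\lambda_i(\lambda_i+1)-\lambda_j(\lambda_j+1)}\Big),\\
d_i(\lambda)&=\lambda_i\prod_{j\le\ell,\ j\ne i}\Big(1-\frac{2\lambda_j}{\lambda_i(\lambda_i-1)-\lambda_j(\lambda_j-1)}\Big),
\end{aligned}\tag{1}
$$
with $w(0)=\theta$ and $w(m)=m+\alpha/(m+1)$ for $m\ge1$. All other $a_i,d_i$ are zero, and $\sum a_i=n+\theta$, $\sum d_i=n$. These are the kernels of [P, §2], with the product formula for the number of paths inserted.

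The law $M_n$ obtained by $n$ up moves from $\varnothing$ is Borodin's multiplicative measure. The *up/down chain* $(\lambda(j))_{j\ge0}$ on $\mathbb S_n$ has kernel $K_n=p^\uparrow p^\downarrow$.

Let $\Omega=\{x_1\ge x_2\ge\dots\ge0,\ \sum x_i\le1\}$, with the product topology. Since $x_i\le1/i$, every $\ell^p$ norm with $p>1$ induces this topology. Put $p_1=1$ and $p_k(x)=\sum_i x_i^k$ for $k\ge3$.

**Petrov's theorem** [P]. *The closure of the operator on $\mathbb R[p_3,p_5,\dots]$ given by*
$$
A=\sum_{k,l\ge3}kl\,(p_{k+l-1}-p_kp_l)\frac{\partial^2}{\partial p_k\partial p_l}
+\sum_{k\ge3}k\Big(2\sum_{a+b=k-1}p_ap_b-(k-1+\theta)p_k\Big)\frac{\partial}{\partial p_k}\tag{2}
$$
*(all indices odd and positive) generates a Feller semigroup $P_t$ on $\Omega$. The associated process $X$ has continuous paths and is reversible with respect to $\mathsf P$, the weak limit of the rescaled $M_n$. The transition operators of $\lambda(\lfloor n^2t\rfloor)/n$ converge to $P_t$ on continuous functions, uniformly in the initial state and in bounded $t$.*

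Petrov [P2], and then Féray and Rivera-Lopez [FR], placed these chains in general frameworks. The latter paper gives convergence in Skorokhod space, eigenfunctions, and an intertwining of the chains with their limit. To my knowledge, no rate for Lipschitz observables or for paths, no convergence in $\ell^1$, and no equation for the coordinates of $X$ has been obtained.

There are results on the paths of related diffusions. On the Kingman simplex the coordinates sum to one at all positive times [EK81, E]. Schmuland [S] determined when the Ethier–Kurtz diffusion visits finite-dimensional faces. For the Borodin–Olshanski diffusions on the Thoma simplex, Korotkikh [Ko] proved that the coordinates sum to one and computed the Dirichlet form. He left the description of the generator in natural coordinates as an open question.

### 1.2 New results

Fix $T>0$. Unless stated otherwise, constants $c,C>0$ depend only on $\alpha$ and $T$, and $n\ge2$. For $\lambda\in\mathbb S_n$ put
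$$
D_p(\lambda)=\inf\ \mathbb E\sup_{0\le t\le T}\big\|\lambda(\lfloor n^2t\rfloor)/n-X(t)\big\|_p ,
$$
where the infimum is over couplings of the chain started at $\lambda$ with the diffusion started at $\lambda/n$.

**Theorem 1.**

(a) *For $1\le p\le2$ and all large $n$,*
$$c\,n^{-\frac{p-1}{2p}}\le\max_{\lambda\in\mathbb S_n}D_p(\lambda)\le C\,n^{-\frac{p-1}{2p}}.$$
*The same two bounds hold for the supremum of $|\mathbb E_\lambda f(\lambda(\lfloor n^2t\rfloor)/n)-P_tf(\lambda/n)|$ over $\lambda\in\mathbb S_n$, $t\le T$ and all $f$ that are 1-Lipschitz in $\ell^p$.*

(b) *For every $\lambda\in\mathbb S_n$,*
$$D_1(\lambda)\le C\,\frac{\ell(\lambda)}{\sqrt n}\log\frac{2\sqrt n}{\ell(\lambda)}.$$

(c) *For a sequence $\lambda^n\in\mathbb S_n$, we have $D_1(\lambda^n)\to0$ if and only if $\ell(\lambda^n)=o(\sqrt n)$.*

(d) *The stationary chain and the stationary diffusion can be coupled so that*
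$$\mathbb E\sup_{t\le T}\|\lambda(\lfloor n^2t\rfloor)/n-X(t)\|_1\le C\log n/\sqrt n .$$

I do not claim that (d), or (b) for short partitions, is optimal.

The proof uses a description of $X$ in its natural coordinates. Let $\Omega^\circ=\{x_1>x_2>\dots>0,\ \sum x_i=1\}$, and put
$$
S_k(x)=x_1+\dots+x_k,\qquad h(u,v)=\frac{4uv}{u^2-v^2},\qquad J_k(x)=\sum_{i\le k<j}h(x_i,x_j).
$$
Let $W$ be a white noise on $[0,\infty)\times(0,1)$. Consider the system
$$
dX_i=\Big(\sum_{j\ne i}\frac{4X_iX_j}{X_i^2-X_j^2}-\theta X_i\Big)dt+\sqrt2\int_0^1\big(\mathbf 1_{\{S_{i-1}(X)<v\le S_i(X)\}}-X_i\big)W(dt,dv).\tag{3}
$$
A *solution* is a continuous adapted $\Omega$-valued process such that, almost surely, $X(t)\in\Omega^\circ$ for almost every $t$, each $J_k(X)$ is locally integrable on $[0,\infty)$, and (3) holds.

Write $x\preceq y$ if $S_k(x)\le S_k(y)$ for all $k$. Let $x\wedge y\in\Omega$ be the point with partial sums $\min(S_k(x),S_k(y))$. Put
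$$\rho(x,y)=\|x\|_2^2+\|y\|_2^2-2\|x\wedge y\|_2^2 .$$

**Theorem 2.** *For every initial law on $\Omega$, the system (3) has a strong solution, and pathwise uniqueness holds. The solution is Petrov's diffusion. If $X,Y$ are solutions with the same noise, then:*

(a) *$e^{(2+\alpha)t}\rho(X(t),Y(t))$ is a nonnegative supermartingale;*

(b) *$X(0)\preceq Y(0)$ implies $X(t)\preceq Y(t)$ for all $t$.*

**Theorem 3.** *For every initial point the following hold almost surely.*

(a) *$\sum_iX_i(t)=1$ for all $t>0$.*

(b) *For all $t>0$ and all $i$, if $X_i(t)>0$ then $X_i(t)>X_{i+1}(t)$.*

(c) *If $\alpha\ge2$, then $X(t)\in\Omega^\circ$ for all $t>0$. If $\alpha<2$, then $X$ hits $(1,0,0,\dots)$, and the mean hitting time is at most $16/(2-\alpha)^2$.*

Theorem 2 answers the strict-partition analogue of Korotkikh's question at the level of stochastic equations. The Thoma simplex itself is not treated here.

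Several tools are borrowed. The white-noise form of Wright–Fisher noise is that of Dawson and Li [DL]. Comparing solutions through vanishing local times is due to Le Gall [LG]. Collisions are handled by symmetric polynomials and McKean's argument, as in [GM]. The coupling of intertwined chains is that of Diaconis and Fill [DF]. Monotonicity, for a different order, was used for the infinite Dyson model by Tsai [Ts].

### 1.3 Facts quoted about the chains

**(Q1)** We have $M_n(\lambda)p^\uparrow(\lambda,\mu)=M_{n+1}(\mu)p^\downarrow(\mu,\lambda)$, so $K_n$ is reversible for $M_n$ [P, §2]. If the rescaled initial laws converge, the rescaled chains converge in law to $X$ in Skorokhod space (Petrov's theorem and [EK86, Ch. 4, §2]).

**(Q2)** There is a Markov kernel $\Lambda_n(x,\lambda)$ from $\Omega$ to $\mathbb S_n$, continuous in $x$, with the following property. The probability that $N-n$ down moves lead from $\mu\in\mathbb S_N$ to $\lambda$ is $\Lambda_n(\mu/N,\lambda)+o(1)$ as $N\to\infty$, uniformly in $\mu$. Moreover $\mathsf P\Lambda_n=M_n$. This follows from Ivanov's formula; see [P, §4.3, §8.4].

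**(Q3)** With $c_n=(n+1)(n+\theta)$ and $L_n=c_n(K_n-\mathbf 1)$,
$$
P_t\Lambda_n=\Lambda_ne^{tL_n},\qquad K_n=\frac{c_{n-1}}{c_n}\,p^\downarrow p^\uparrow+\Big(1-\frac{c_{n-1}}{c_n}\Big)\mathbf 1 .
$$
See [FR]. Both identities can also be read off from the actions on Schur $Q$-functions in [P, §4.3, §8.6].

## 2. The diffusion solves the equation

### 2.1 Smooth test functions

For $x\in\Omega$ let $\gamma(x)=1-\sum x_i$ and $\nu_x=\sum_ix_i\delta_{x_i}+\gamma(x)\delta_0$. Let $\hat x(v)=x_i$ for $v\in(S_{i-1}(x),S_i(x)]$, and $\hat x(v)=0$ for all other $v$. Then $\nu_x$ is the image of Lebesgue measure on $(0,1)$ under $\hat x$.

For bounded predictable $g(s,v)$ write
$$
\mathcal M_t[g]=\sqrt2\int_0^t\!\!\int_0^1\Big(g(s,v)-\int_0^1g(s,v')\,dv'\Big)W(ds,dv).
$$
Its bracket is $2\int_0^t\operatorname{Var}g(s,\cdot)\,ds$. Since $h$ is antisymmetric, (3) is equivalent to
$$
dS_k(X)=\big(J_k(X)-\theta S_k(X)\big)dt+d\mathcal M[\mathbf 1_{\{v\le S_k(X)\}}],\qquad k\ge1.\tag{4}
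$$

For odd $f\in C^3[-1,1]$ put $F_f(x)=\sum_if(x_i)+\gamma(x)f'(0)$ and
$$
A_f(x)=2\iint\frac{f'(u)-f'(v)}{u^2-v^2}\,\nu_x(du)\nu_x(dv)-\int\big(uf''(u)+\theta f'(u)-\theta f'(0)\big)\nu_x(du).
$$
The quotient is extended to the diagonal by continuity. It is bounded by $\|f'''\|_\infty/2$, because $|f''(u)|\le u\|f'''\|_\infty$.

**Lemma 4.** *Let $X$ be Petrov's diffusion. On an extended probability space there is a white noise $W$ such that, for every such $f$,*
$$dF_f(X)=A_f(X)\,dt+d\mathcal M[f'(\hat X)].\tag{5}$$

*Proof.* The case $f(u)=u$ is trivial. For $f(u)=u^k$ with $k\ge3$ odd, we have $F_f=p_k$ and, by (2), $A_f=Ap_k$. Also by (2), the continuous martingale parts of $p_k(X)$ and $p_l(X)$ have covariation rate
$$2kl(p_{k+l-1}-p_kp_l)=2\operatorname{Cov}(k\hat X^{k-1},l\hat X^{l-1}).$$
Multiplied by $2^{-k}$, these martingales form one $\ell^2$-valued martingale. The representation theorem [DZ, Theorem 8.2] gives a single $W$ for which (5) holds for all odd polynomials. These are dense among odd $C^3$ functions, and $F_f$, $A_f$, $f'$ are bounded by $C\|f\|_{C^3}$. ∎

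We will use two standard facts.

* **Local time.** If $V$ is a continuous semimartingale with $d\langle V\rangle\le C|V|dt$, its local time at $0$ vanishes [RY, Ch. IX, §3]. Thus $dV^+=\mathbf 1_{\{V>0\}}dV$. If moreover $V\ge0$ has drift $b\,dt$, it follows that $b=0$ for almost every $t$ with $V(t)=0$.
* **McKean's argument.** A continuous local martingale on $[s,\zeta)$ cannot tend to $-\infty$ at $\zeta$, since it is a time-changed Brownian motion.

### 2.2 Proof of Theorem 3(a)

Take $f(u)=\varepsilon\arctan(u/\varepsilon)$, and put
$$R_\varepsilon=F_f\in[0,1],\qquad G_\varepsilon(x)=\int\frac{\varepsilon\,\nu_x(du)}{\varepsilon^2+u^2}\in[0,1/\varepsilon].$$
The double integral in $A_f$ factorizes, and (5) becomes
$$
dR_\varepsilon(X)=\big(b_\varepsilon(X)-2G_\varepsilon(X)^2\big)dt+dN_\varepsilon,\qquad d\langle N_\varepsilon\rangle\le2\varepsilon G_\varepsilon(X)\,dt,\tag{6}
$$
where
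$$b_\varepsilon=\theta(1-\varepsilon G_\varepsilon)+\int\frac{2\varepsilon^2u^2}{(\varepsilon^2+u^2)^2}\,\nu_x(du)\in[0,\theta+1].$$
Hence, for every $\varepsilon>0$,
$$
2\,\mathbb E\int_0^tG_\varepsilon(X(s))^2ds\le1+(\theta+1)t.\tag{7}
$$
Since $G_\varepsilon\ge\gamma/\varepsilon$, we get $\gamma(X(s))=0$ for almost every $s$.

By (7), $\mathbb E\langle N_\varepsilon\rangle_t=O(\varepsilon)$. So along some sequence $\varepsilon\to0$, almost surely $N_\varepsilon\to0$ locally uniformly. Also $R_\varepsilon\to\gamma$ pointwise. Thus (6) gives, almost surely for all $s<t$,
$$\gamma(X(t))\le\gamma(X(s))+(\theta+1)(t-s).$$
Letting $s\uparrow t$ through times with $\gamma(X(s))=0$ proves Theorem 3(a).

### 2.3 Proof of Theorem 3(b)

Fix a block $I=\{l+1,\dots,k\}$ and rationals $0<r_1<r_2<r_3<r_4$. Consider the open set
$$O=\{x_l>r_4,\quad r_3>x_{l+1},\quad x_k>r_2,\quad r_1>x_{k+1}\},$$
omitting the first condition if $l=0$. These countably many sets cover all $x$ with $x_l>x_{l+1}$ and $x_k>x_{k+1}$. In this subsection constants may depend on $O$.

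On $O$ we have $\sum_{i\in I}x_i^m=F_f$, where $f$ is smooth and odd, equals $u^m$ on $[r_2,r_3]$, and vanishes on $[0,r_1]\cup[r_4,\infty)$. Every symmetric polynomial $Q$ in $(x_i)_{i\in I}$ is a polynomial in these sums. So (5) and Itô's formula give, while $X\in O$,
$$
dQ(X)=\mathcal LQ(X)\,dt+d\mathcal M\Big[\sum_{i\in I}\partial_iQ(X)\,\mathbf 1_{(S_{i-1}(X),S_i(X)]}\Big],\tag{8}
$$
where, with all indices in $I$,
$$
\mathcal LQ=\sum_{i,j}x_i(\delta_{ij}-x_j)\partial_i\partial_jQ+\sum_{i<j}h(x_i,x_j)(\partial_iQ-\partial_jQ)+\sum_ig(x_i)\partial_iQ,
$$
$$
g(u)=4u\int_{v\notin(r_1,r_4)}\frac{\nu_x(dv)}{u^2-v^2}-\theta u .
$$
The terms $x_i\partial_i^2$ come from the terms $i=j$ of the double integral in $A_f$. The middle sum is continuous at ties, since $x_i-x_j$ divides $\partial_iQ-\partial_jQ$. The function $g$ is bounded and Lipschitz on $[r_2,r_3]$, uniformly in $x\in O$.

*Ties occupy no time.* Let $|I|\ge2$ and $V=\sum_{i<j}(x_i-x_j)^2$. Then $d\langle V\rangle\le CV\,dt$. Where $V=0$ we have
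$$\partial_iV=0,\qquad \sum x_ix_j\partial_i\partial_jV=2V=0,\qquad \sum x_i\partial_i^2V>0 .$$
Also $(\partial_iV-\partial_jV)/(x_i-x_j)=2|I|$. Thus $\mathcal LV>0$ where $V=0$.

Apply the local time fact from each rational time until the exit from $O$. It shows that $\{t:X(t)\in O,\ V=0\}$ is Lebesgue-null. Every tie between positive coordinates lies in a maximal finite block of equal coordinates. By Fubini's theorem, there is therefore a countable dense set of deterministic times at which almost surely no positive coordinates are tied.

*Ties do not form.* Start from such a time $s$, and put $H=\sum_{i<j}\log(x_i-x_j)$ and $H_i=\partial_iH$. Since $e^{2H}$ is a symmetric polynomial, (8) applies to $H$ until the first tie in $I$ or the exit from $O$. We have
$$h(u,v)=\frac{2u}{u-v}-\frac{2u}{u+v},\qquad \sum_iH_i=0,\qquad \sum_ix_i\partial_i^2H=-\sum_ix_iH_i^2 .$$
The last identity holds because the cross terms in $\sum x_iH_i^2$ add up to second divided differences of a linear function. With $\tilde g(u)=g(u)-\sum_{j\in I}2u/(u+x_j)$, we obtain
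$$
\mathcal LH=\sum_ix_iH_i^2+\binom{|I|}2+\sum_{i<j}\frac{\tilde g(x_i)-\tilde g(x_j)}{x_i-x_j}\ \ge\ -C.
$$
A tie before the exit from $O$ would send the martingale part of $H$ to $-\infty$, which is impossible.

Suppose now that positive coordinates are tied at some $t>0$. Take their maximal block $I$ and a corresponding $O\ni X(t)$. Then take $s<t$ in our countable set with $X([s,t])\subset O$. This gives a contradiction and proves Theorem 3(b).

### 2.4 Derivation of (4)

Let $\bar S_k=1-S_k(X)$. Apply (8) with $I=\{1,\dots,k\}$ and use Theorem 3(a). While $X_k>X_{k+1}$,
$$
d\bar S_k=(\theta S_k-J_k)\,dt-d\mathcal M[\mathbf 1_{\{v\le S_k\}}],\qquad d\langle\bar S_k\rangle=2S_k\bar S_k\,dt.\tag{9}
$$
Where $\bar S_k=0$, this drift equals $\theta>0$. By the local time fact, the set of times at which exactly $k$ coordinates are nonzero is null. Hence $X(t)\in\Omega^\circ$ for almost every $t$.

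Let $\varphi$ be smooth and convex, with $\varphi=0$ on $(-\infty,1]$ and $\varphi'=1$ on $[2,\infty)$. At positive times, $\bar S_k>0$ implies $X_k>X_{k+1}$, by Theorem 3(a),(b). So any $[s,t]\subset(0,\infty)$ is covered by finitely many intervals on which either (9) holds or $\bar S_k<\varepsilon$. Itô's formula for $\varepsilon\varphi(\bar S_k/\varepsilon)$, with the differential (9), is therefore valid on all of $[s,t]$.

Its second-order term is at most $C\,\mathrm{Leb}\{r\in[s,t]:\varepsilon\le\bar S_k(r)\le2\varepsilon\}$, which tends to $0$ with $\varepsilon$. Moreover $\varphi'(\bar S_k/\varepsilon)\uparrow1$ at almost every time. Using monotone convergence for the term containing $J_k\ge0$, we obtain (4) on $[s,t]$.

Letting $s\downarrow0$, again by monotone convergence, gives (4) on $[0,t]$ and $\int_0^tJ_k<\infty$. Thus Petrov's diffusion, with any initial law, is a weak solution of (3).

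### 2.5 Proof of Theorem 3(c)

Let $\theta\ge1$. Suppose $X_k(t)>0$ for all $t>0$, which is true for $k=1$. Then $X_k>X_{k+1}$ at positive times, and
$$J_k/\bar S_k\le\sum_{i\le k}\frac{4X_i}{X_i^2-X_{k+1}^2}$$
is locally bounded on $(0,\infty)$. Start at any of a countable dense set of times $s$ with $X(s)\in\Omega^\circ$ almost surely. The drift of $\log\bar S_k$ is
$$\big((\theta-1)S_k-J_k\big)/\bar S_k\ge-J_k/\bar S_k .$$
By McKean's argument $\bar S_k$ never vanishes. So $X_{k+1}(t)>0$ for all $t>0$, and induction finishes this case.

Let $\theta<1$ and $\beta=(1-\theta)/2$. On $\Omega^\circ$ we have $J_1\ge4\bar S_1$. Until $\bar S_1$ vanishes, the drift of $\bar S_1^{\,\beta}\in[0,1]$ is
$$-\beta\bar S_1^{\,\beta-1}(\beta S_1+J_1)\le-\beta^2 .$$
Optional stopping bounds the mean hitting time by $\beta^{-2}=16/(2-\alpha)^2$. ∎

## 3. Comparison: proof of Theorem 2

Summation by parts gives
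$$\langle y,x-z\rangle=\sum_k(y_k-y_{k+1})(S_k(x)-S_k(z)),\qquad x,y,z\in\Omega .$$
If $z\preceq x$, then $\langle z,x-z\rangle\ge0$, and so
$$
\|x-z\|_2^2\le\|x\|_2^2-\|z\|_2^2\le2\sum_k(x_k-x_{k+1})\big(S_k(x)-S_k(z)\big).\tag{10}
$$
In particular $\|x-y\|_2^2\le2\rho(x,y)$.

We use the classical majorization inequalities [MOA]. If $z\preceq x$, then $\sum\phi(z_i)\le\sum\phi(x_i)$ for convex nondecreasing $\phi$ with $\phi(0)=0$. For finite vectors with equal sums, this holds for every convex $\phi$.

Put $\Psi(x)=4\sum_{i,j}x_ix_j/(x_i+x_j)\in(0,\infty]$ for $x\in\Omega^\circ$.

**Lemma 5.** *Let $z,x\in\Omega^\circ$ and $z\preceq x$. Then $\Psi(z)\ge\Psi(x)$. If also $S_k(z)=S_k(x)$, then $J_k(z)\le J_k(x)$.*

*Proof.* For $v>0$ we have $uv/(u+v)=u-u^2/(u+v)$, and $u^2/(u+v)$ is convex and increasing in $u$. Since both total masses are one,
$$\sum_i\frac{z_iv}{z_i+v}\ge\sum_i\frac{x_iv}{x_i+v}.$$
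Applying this in each variable gives the first claim.

Suppose $S_k(z)=S_k(x)$. Then $z_k\ge x_k>x_{k+1}\ge z_{k+1}$. The first $k$ coordinates of $z$ are majorized by those of $x$, with equal sums. Also $(z_{k+j})_j\preceq(x_{k+j})_j$. On $u>v\ge0$ the function $h(u,v)=4\sum_{m\ge0}(v/u)^{2m+1}$ is convex in $u$, and convex and increasing in $v$. Replacing first the head of $z$ and then its tail by those of $x$ can therefore only increase $J_k$. ∎

Let $X,Y$ be solutions with the same noise, and let $Z=X\wedge Y$. A minimum of two strictly concave sequences is strictly concave, so $Z(t)\in\Omega^\circ$ for almost every $t$.

The difference $V=S_k(X)-S_k(Y)$ satisfies $d\langle V\rangle=2|V|(1-|V|)dt$. It therefore has no local time at zero, and
$$
dS_k(Z)=\big(\tilde J_k-\theta S_k(Z)\big)dt+d\mathcal M[\mathbf 1_{\{v\le S_k(Z)\}}].
$$
Here $\tilde J_k=J_k(X)$ if $V\le0$, and $\tilde J_k=J_k(Y)$ otherwise. Taking expectations gives $\mathbb E\int_0^t\tilde J_k\le1+\theta t$. By Lemma 5, $\tilde J_k\ge J_k(Z)$.

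By Itô's formula and summation by parts, $\sum_{i\le m}Z_i^2$ has drift
$$
2\sum_{k<m}(Z_k-Z_{k+1})\tilde J_k+2Z_m\tilde J_m+\sum_{i\le m}\big(2Z_i-(2+\alpha)Z_i^2\big).
$$
As $Z_m\le1/m$, the middle term tends to zero in $L^1(dt\times d\mathbb P)$ on bounded time intervals. The first sum increases with $m$. Hence
$$
d\|Z\|_2^2=\Big(2\sum_k(Z_k-Z_{k+1})\tilde J_k+2-(2+\alpha)\|Z\|_2^2\Big)dt+d\mathcal M[2\hat Z].
$$
The drift is integrable, because $\|Z\|_2\le1$. For $z\in\Omega^\circ$,
$$
2\sum_k(z_k-z_{k+1})J_k(z)+2=2\sum_{i<j}(z_i-z_j)h(z_i,z_j)+2=\Psi(z).
$$
So the drift of $\|Z\|_2^2$ is at least $\Psi(Z)-(2+\alpha)\|Z\|_2^2$. The case $Y=X$ shows that the drift of $\|X\|_2^2$ equals $\Psi(X)-(2+\alpha)\|X\|_2^2$. By Lemma 5,
$$e^{(2+\alpha)t}\big(\|X\|_2^2-\|Z\|_2^2\big)$$
is a nonnegative supermartingale.

Adding the same statement for $Y$ proves (a). If $X(0)\preceq Y(0)$, this supermartingale starts at zero. Then $X=Z$ at all times by (10), which proves (b) and hence pathwise uniqueness.

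Section 2 gives weak existence. The Yamada–Watanabe theorem, in the general form of [Ku], now gives strong existence and uniqueness in law. ∎

We also need a rough modulus of continuity.

**Lemma 6.** *For every initial point $x$,*
$$\mathbb P\Big(\sup_{t\le n^{-6}}\|X(t)-x\|_2^2>C/n\Big)\le e^{-cn^2}.$$

*Proof.* Let
$$
B=\sum_i(X_i-x_i)^2(X_i+2x_i)=p_3(X)-p_3(x)-3\sum_k(x_k^2-x_{k+1}^2)\big(S_k(X)-S_k(x)\big).
$$
We have $Ap_3\le6$ and $J_k\ge0$. Thus $B(t)\le(6+3\theta)t+N(t)$, where $N$ is a continuous martingale with $\langle N\rangle_t\le Ct$. The exponential martingale inequality gives $\mathbb P(\sup_{t\le n^{-6}}N(t)>n^{-2})\le e^{-cn^2}$. Finally,
$$\|X-x\|_2^4\le\|X-x\|_1\|X-x\|_3^3\le2B.\qquad∎$$

## 4. Estimates for the chains

### 4.1 Monotone rates and contraction in $\ell^1$

Let $a_i^0$ be the value of $a_i$ at $\alpha=0$. Then $0\le a_i^0\le a_i$, $a^0_{\ell+1}=0$, and $\sum_ia_i^0(\lambda)=|\lambda|$.

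**Lemma 7.** *If $\kappa\subset\lambda$ are strict partitions and $\kappa_i=\lambda_i$, then*
$$a_i(\kappa)\le a_i(\lambda),\qquad a_i^0(\kappa)\le a_i^0(\lambda),\qquad d_i(\kappa)\ge d_i(\lambda).$$

*Proof.* Let $m=\lambda_i\ge1$. Regard a factor in (1) as a function of $b=\lambda_j$, giving absent rows the factor $1$. All factors are nonnegative.

For integers $0\le b<m$, the factor of $a_i$ increases with $b$ and that of $d_i$ decreases. For $b>m$ these factors are
$$1-\frac2{b+1-m(m+1)/b}\qquad\text{and}\qquad1+\frac2{b-1-m(m-1)/b},$$
with the same monotonicity. The numbers $\kappa_j\le\lambda_j$ lie on the same side of $m$, so the claim follows.

If $m=0$, both $d_i$ vanish. Either $a_i(\kappa)=0$, or both partitions have length $i-1$ and the argument above applies. ∎

**Proposition 8.** *Two up/down chains on $\mathbb S_n$ can be coupled so that each step multiplies their $\ell^1$ distance by at most $1-\theta/c_n$ in conditional expectation.*

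*Consequently, let $x\in\Omega$ and a random $Y\in\Omega$ both have total mass one. The diffusions $X,\tilde X$ started from them can be coupled so that*
$$
\mathbb P\Big(\sup_{t\ge0}\|X(t)-\tilde X(t)\|_1>r\Big)\le\mathbb E\|x-Y\|_1/r\qquad(r>0).\tag{11}
$$

*Proof.* Let $\lambda,\mu\in\mathbb S_n$ and $\kappa_i=\min(\lambda_i,\mu_i)$. Then $\kappa$ is strict and $\|\lambda-\mu\|_1=2n-2|\kappa|$.

Couple maximally the indices of the rows receiving a box. The expected change of $|\lambda_i-\mu_i|$, multiplied by $n+\theta$, equals:

* $a_i(\lambda)-a_i(\mu)$ if $\lambda_i>\mu_i$;
* $a_i(\mu)-a_i(\lambda)$ if $\lambda_i<\mu_i$;
* $|a_i(\lambda)-a_i(\mu)|$ if $\lambda_i=\mu_i$.

By Lemma 7, in each case it is at most $a_i(\lambda)+a_i(\mu)-2a_i(\kappa)$. These bounds sum to $\|\lambda-\mu\|_1$. So an up move multiplies the expected distance by at most $1+1/(n+\theta)$.

For a down move the corresponding bounds are $2d_i(\kappa)-d_i(\lambda)-d_i(\mu)$, and they sum to $-\|\lambda-\mu\|_1$. From level $n+1$ this gives the factor $1-1/(n+1)$. The product of the two factors is $1-\theta/c_n$.

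For (11), start coupled chains on $\mathbb S_N$ whose rescalings are $\ell^1$-nearest to $x$ and $Y$. These rescalings converge in $\ell^1$ to $x$ and $Y$. The rescaled distance between the chains is a nonnegative supermartingale, so it satisfies the maximal inequality.

By (Q1), the pairs of rescaled paths are tight, and any limit is a coupling of the two diffusions. Inequality (11) passes to the limit because the $\ell^1$ distance is lower semicontinuous on $\Omega^2$. ∎

### 4.2 Drift estimates

**Lemma 9.** *Let $\lambda\in\mathbb S_n$, $x=\lambda/n$ and $y\in\Omega$. Then*
$$\sum_{i\le k}d_i(\lambda)\le S_k(\lambda)\le\sum_{i\le k}a_i^0(\lambda)\quad\text{for all }k,\tag{12}$$
$$
\Big\langle x-y,\frac{a(\lambda)}{n+\theta}-x\Big\rangle\le\frac{\ell(\lambda)+2\theta}n,\qquad
\Big\langle x-y,\,x-\frac{d(\lambda)}n\Big\rangle\le\frac{\ell(\lambda)}n.\tag{13}
$$

*Proof.* For (12), apply Lemma 7 with $\kappa=(\lambda_1,\dots,\lambda_k)$ and sum over $i\le k$.

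Next let $\kappa$ be $\lambda$ with its last part $m$ removed. The coordinates of $a^0(\lambda)-\lambda$ sum to zero, so
$$\langle\lambda,a^0(\lambda)-\lambda\rangle=\sum_{i<\ell}(\lambda_i-m)(a_i^0(\lambda)-\lambda_i),$$
and likewise for $d$. Separating the factor $j=\ell$ in (1) gives
$$
\begin{aligned}
\langle\lambda,a^0(\lambda)-\lambda\rangle&=\langle\kappa,a^0(\kappa)-\kappa\rangle+\sum_{i<\ell}\frac{2m\,a_i^0(\kappa)}{\lambda_i+m+1},\\
\langle\lambda,\lambda-d(\lambda)\rangle&=\langle\kappa,\kappa-d(\kappa)\rangle+\sum_{i<\ell}\frac{2m\,d_i(\kappa)}{\lambda_i+m-1}.
\end{aligned}
$$
Each sum is at most $|\kappa|\le n$, since $\lambda_i\ge m+1$. By induction on $\ell$, both left sides are at most $n\ell$.

By (12) and summation by parts, $\langle y,a^0(\lambda)-\lambda\rangle\ge0$ and $\langle y,\lambda-d(\lambda)\rangle\ge0$. Finally, $\|a/(n+\theta)-a^0/n\|_1\le2\theta/n$ and $\|x-y\|_\infty\le1$. Together these give (13). ∎

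### 4.3 Concentration

Define a kernel from $\mathbb S_n$ to $\Omega$ by
$$\Pi(\lambda,dx)=q(\lambda,x)\,\mathsf P(dx),\qquad q(\lambda,x)=\Lambda_n(x,\lambda)/M_n(\lambda).$$
Taking adjoints in (Q3), and using reversibility of both processes, gives
$$\Pi P_t=e^{tL_n}\Pi .\tag{14}$$
Also $M_n\Pi=\mathsf P$. By Theorem 3(a) and invariance, $\mathsf P$ is concentrated on points of mass one, and hence so is $\Pi(\lambda,\cdot)$.

The *growth chain* starts at $\lambda$ and makes only up moves. By (Q1), its law at level $N$ is
$$\mu\mapsto M_N(\mu)\,(p^\downarrow)^{N-n}(\mu,\lambda)/M_n(\lambda).$$
By (Q2), its rescaled law converges weakly to $\Pi(\lambda,\cdot)$.

By (1), $a_{\ell+1}\le\theta$. So an up move from level $m$ opens a new row with probability at most $\theta/(m+\theta)$.

**Lemma 10.** *Let $\lambda\in\mathbb S_n$ and $x=\lambda/n$. Let $Y$ have law $\Pi(\lambda,\cdot)$, and start the up/down chain at $\lambda$. Then, for $r\ge0$,*
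$$\mathbb P\big(n\|Y-x\|_2^2>C(\ell(\lambda)+r)\big)\le Ce^{-r},\tag{15}$$
$$\mathbb P\Big(n\max_{j\le n}\|\lambda(j)/n-x\|_2^2>C(\ell(\lambda)+r)\Big)\le Ce^{-r},\tag{16}$$
$$\mathbb E\,\rho(x,Y)\le Cn^{-1/2}.\tag{17}$$

*Proof.* We treat two processes together. Let $\mu(j)$ be either the growth chain, with $m_j=n+j$, or the first $n$ steps of the up/down chain, with $m_j=n$. Put
$$y_j=\mu(j)/m_j,\qquad \ell_j=\ell(\mu(j)),\qquad V_j=\|y_j-x\|_2^2 .$$
In both cases $\|y_{j+1}-y_j\|_2\le2/m_j$. Summing over the steps, $\sum_jm_j^{-2}\le2/n$ and $\sum_{j>i}m_j^{-2}\le1/m_i$.

We claim that for each fixed $y\in\Omega$,
$$
\mathbb E\big[\langle y_j-y,\,y_{j+1}-y_j\rangle\mid\mathcal F_j\big]\le C\ell_j/m_j^2.\tag{18}
$$
Let $e$ be the unit vector of the row receiving a box. For the growth chain, $y_{j+1}-y_j=(e-y_j)/(m_j+1)$, and (18) follows from (13).

For the up/down chain, let $y'$ be the intermediate partition divided by $n+1$. Let $e'$ be the unit vector of the row losing a box. Then
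$$n(y_{j+1}-y_j)=(e-y_j)+(y_j-y')+(y'-e'),\qquad\|y_j-y'\|_1\le2/n .$$
Apply the first inequality in (13) to the first term. Apply the second, at level $n+1$, to the third term. The remaining errors are $O(1/n)$, which proves (18).

Taking $y=x$ in (18) gives
$$V_k\le C_1\sum_j\ell_jm_j^{-2}+N_k,$$
where $N$ is a martingale with $N_0=0$ and $|N_{j+1}-N_j|\le8\sqrt{V_j}/m_j$.

Let $\eta_i$ indicate that the up move in step $i$ opens a new row, and put $\Xi=\sum_i\eta_in/m_i$. Then
$$
\sum_j\frac{\ell_j}{m_j^2}\le\frac{2\ell_0+\Xi}n,\qquad
\mathbb Ee^{\Xi}\le\prod_i\Big(1+\frac\theta{m_i}(e^{n/m_i}-1)\Big)\le e^{4\theta}.
$$
Let $b=C_2(\ell_0+r)$ with $C_2\ge\max(4C_1,1024)$. Let $\tau$ be the first $k$ with $V_k>b/n$. If $\tau$ occurs and $\Xi\le r$, then $N_\tau\ge b/(2n)$.

The increments of $N$ stopped at $\tau$ are bounded by $8\sqrt{b/n}/m_j$. By the maximal form of Azuma's inequality, this event has probability at most $e^{-b/1024}\le e^{-r}$. Since $\mathbb P(\Xi>r)\le e^{4\theta-r}$, we obtain (16). Weak convergence of $y_j$ to $Y$ gives (15).

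For (17), use the growth chain. By (10),
$$
\rho(x,y_j)\le\|y_j\|_2^2-\|x\|_2^2+4\sum_k(x_k-x_{k+1})\big(S_k(x)-S_k(y_j)\big)^+ .
$$
Inequality (18) with $y=0$, together with $\ell_j\le\sqrt{2m_j}$, gives
$$\mathbb E\|y_j\|_2^2-\|x\|_2^2\le C\sum_{m\ge n}m^{-3/2}\le Cn^{-1/2}.$$
The increments of $S_k(y_j)$ are bounded by $1/m_j$. By (12), their conditional means are at least $-\theta/m_j^2$. Hence
$$\mathbb E\big(S_k(x)-S_k(y_j)\big)^+\le2\theta/n+\sqrt{2/n}.$$
Since $\sum_k(x_k-x_{k+1})\le1$ and $\rho$ is continuous, (17) follows on letting $j\to\infty$. ∎

**Lemma 11.** *For the up/down chain started at $\lambda\in\mathbb S_n$ and every $j$,*
$$\mathbb Ee^{\ell(\lambda(j))}\le Cn^{\alpha}e^{\ell(\lambda)}.$$
*For the stationary chain, $\mathbb Ee^{\ell(\lambda(j))}\le Cn^\alpha$.*

*Proof.* Use the second identity in (Q3) repeatedly, together with $p^\uparrow p^\downarrow=\mathbf 1$ at level $0$. This writes $K_n^j$ as a convex combination of the kernels $(p^\downarrow)^i(p^\uparrow)^i$, $0\le i\le n$.

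Down moves do not increase the length. The up moves multiply $\mathbb Ee^\ell$ by at most
$$\prod_{m=0}^{n-1}\Big(1+\frac{2\theta}{m+\theta}\Big)\le Cn^{\alpha}.$$
The same bound applies to $M_n$, which arises from $\varnothing$ by $n$ up moves. ∎

## 5. The upper bounds in Theorem 1

Put $L=\ell(\lambda)+\log n$ if the chain starts at $\lambda$, and $L=\log n$ if it is stationary.

**Proposition 12.** *The chain can be coupled with a diffusion $\tilde X$, of initial law $\Pi(\lambda,\cdot)$ or $\mathsf P$ respectively, so that*
$$
\mathbb E\sup_{t\le T}\Big\|\frac{\lambda(\lfloor n^2t\rfloor)}n-\tilde X(t)\Big\|_2^2\le\frac{CL}n,\qquad
\mathbb E\sup_{t\le T}\Big\|\frac{\lambda(\lfloor n^2t\rfloor)}n-\tilde X(t)\Big\|_1\le\frac{CL}{\sqrt n}.
$$

*Proof.* Let $\delta=n^{-6}$. Following [DF], construct pairs $(\mu_k,z_k)\in\mathbb S_n\times\Omega$ as follows. Let $\mu_0=\lambda(0)$, and draw $z_0$ from $\Pi(\mu_0,\cdot)$. Given the past, draw $z_{k+1}$ from $P_\delta(z_k,\cdot)$. Then choose $\mu_{k+1}=\mu$ with probability proportional to $e^{\delta L_n}(\mu_k,\mu)\,q(\mu,z_{k+1})$.

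By construction, $(z_k)$ is a Markov chain with kernel $P_\delta$. Suppose that $z_k$ has law $\Pi(\mu_k,\cdot)$ given $\mu_0,\dots,\mu_k$. By (14), the conditional law of $(\mu_{k+1},z_{k+1})$ is then $e^{\delta L_n}(\mu_k,\mu)\Pi(\mu,dz)$. By induction, $(\mu_k)$ is Markov with kernel $e^{\delta L_n}$, and $z_k$ has law $\Pi(\mu_k,\cdot)$ given $\mu_k$.

Using regular conditional distributions, extend the space so that
$$z_k=\tilde X(k\delta),\qquad \mu_k=\lambda(\pi(k\delta)).$$
Here $\tilde X$ is the diffusion, $\lambda(\cdot)$ is the up/down chain, and $\pi$ is a Poisson process of rate $c_n$ independent of $\lambda(\cdot)$.

For $t\le T$ put $s=\delta\lfloor t/\delta\rfloor$. The $\ell^2$ error at time $t$ is at most
$$
\frac{\|\lambda(\lfloor n^2t\rfloor)-\lambda(\pi(s))\|_2}n+\Big\|\frac{\lambda(\pi(s))}n-\tilde X(s)\Big\|_2+\|\tilde X(s)-\tilde X(t)\|_2 .
$$
We bound the expected squared supremum of each term.

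*Third term.* Lemma 6, the Markov property and a union bound over the $O(n^6)$ grid intervals give $C/n$.

*Second term.* By (15) and Lemma 11, at each grid point $n$ times the square of this term exceeds $C(L+r)$ with probability at most $Ce^{-r}$. Since $L\ge\log n$, a union bound gives $CL/n$.

*First term.* Let $\Delta=\sup_{t\le T}|\pi(s)-\lfloor n^2t\rfloor|$. We have $|c_ns-n^2t|\le Cn$, so Doob's inequality gives $\mathbb E\Delta^2\le Cn^2$. The event $\Delta>n^2$ therefore contributes at most $C/n^2$.

Outside that event, both indices lie in $[0,(T+1)n^2]$. Cover this range by the blocks $[kn,(k+1)n]$. Let $\omega$ be the largest $\ell^2$ oscillation of $\lambda(j)/n$ within one block. By (16), Lemma 11 and a union bound, $\mathbb E\omega^2\le CL/n$. The first term is at most $(\Delta/n+2)\omega$, and $\Delta$ and $\omega$ are independent. This gives $CL/n$ and proves the $\ell^2$ estimate.

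For $\mu\in\mathbb S_n$ and $y\in\Omega$, the mass of $y$ is at most that of $\mu/n$. Therefore
$$
\|\mu/n-y\|_1\le2\sum_{i\le\ell(\mu)}(\mu_i/n-y_i)^+\le2\,\ell(\mu)^{1-1/p}\,\|\mu/n-y\|_p.\tag{19}
$$
Lemma 11 and Jensen's inequality give $\mathbb E\max_{j\le n^2T}\ell(\lambda(j))\le CL$. The $\ell^1$ estimate follows from (19) with $p=2$ and the Cauchy–Schwarz inequality. ∎

The stationary case is **Theorem 1(d)**. For the other upper bounds we must replace the random initial point $Y=\tilde X(0)$ by $x=\lambda/n$. We couple $\tilde X$ with a diffusion $X$ started at $x$, and then glue the two couplings along $\tilde X$.

**Upper bound in (a).** Drive $X$ and $\tilde X$ by the same noise. By Theorem 2(a) and (17),
$$\mathbb P\Big(\sup_t\rho(X(t),\tilde X(t))>r\Big)\le Cn^{-1/2}/r .$$
Since $\|X-\tilde X\|_2\le\sqrt{2\rho(X,\tilde X)}$, integration gives $\mathbb E\sup_t\|X-\tilde X\|_2\le Cn^{-1/4}$.

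As $L\le C\sqrt n$, Proposition 12 now yields $D_2(\lambda)\le Cn^{-1/4}$. For $1\le p\le2$ use
$$\|v\|_p\le\|v\|_1^{2/p-1}\|v\|_2^{2-2/p},$$
the bound $\|v\|_1\le2$, and Jensen's inequality. This gives $D_p(\lambda)\le Cn^{-(p-1)/(2p)}$. The bound for Lipschitz functions follows at once.

**Proof of (b).** Put $\sigma=\ell(\lambda)/\sqrt n\le\sqrt2$. By (15) and (19), $\mathbb E\|x-Y\|_1\le C\sigma$. With the coupling (11),
$$
\mathbb E\sup_t\|X-\tilde X\|_1\le\int_0^2\min(1,C\sigma/r)\,dr\le C\sigma\log(2/\sigma).
$$
The function $\ell\mapsto\ell\log(2\sqrt n/\ell)$ is concave. Checking the endpoints shows that it is at least $c\log n$ on $[1,\sqrt{2n}]$. Hence also $L/\sqrt n\le C\sigma\log(2/\sigma)$, and Proposition 12 gives (b). The "if" part of (c) follows from (b).

## 6. The lower bounds in Theorem 1

We show that the diffusion started from a long partition moves away from the entire set $\mathbb S_n/n$ in time of order $1/n$.

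**Proposition 13.** *For every $b>0$ there is $c(b)>0$ with the following property. If $n$ is large, $\lambda\in\mathbb S_n$, $\ell(\lambda)\ge b\sqrt n$ and $X(0)=\lambda/n$, then for some deterministic $t\le T$,*
$$\mathbb E\operatorname{dist}_{\ell^1}\big(X(t),\mathbb S_n/n\big)\ge c(b).$$

*Proof.* Let $0<\eta<\min(1,b/2)$ be a small constant, to be chosen independently of $n$. Put
$$\varepsilon=\eta/\sqrt n,\qquad t_0=\eta^{-1/2}/n,$$
and take $n$ so large that $t_0\le\min(1,T)$. Let $\tau$ be uniform on $[0,t_0]$ and independent of $X$.

The parts of $\lambda$ are distinct, so at least $b\sqrt n/2$ of them are at least $\eta\sqrt n$. Hence
$$R_\varepsilon(\lambda/n)\ge\varepsilon\cdot\frac\pi4\cdot\frac{b\sqrt n}2\ge\frac{b\eta}4 .$$

Differentiating $R_s/s$ in $s$ gives the identity
$$R_\varepsilon=\varepsilon\int_\varepsilon^\infty G_s\,\frac{ds}s.$$
By (7), $\mathbb EG_s(X(\tau))\le\min(Ct_0^{-1/2},1/s)$. Splitting the integral at $s=\sqrt{t_0}$, we find
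$$\mathbb ER_\varepsilon(X(\tau))\le C\eta^{5/4}\log(e/\eta)\le b\eta/8$$
for small $\eta$.

Since $b_\varepsilon\ge0$ in (6), it follows that $2\,\mathbb E\int_0^{t_0}G_\varepsilon(X(s))^2ds\ge b\eta/8$. As $\varepsilon^2/t_0=\eta^{5/2}$,
$$
\mathbb E\big[(\varepsilon G_\varepsilon(X(\tau)))^2\big]\ge b\eta^{7/2}/16.\tag{20}
$$

On the other hand, every $\mu\in\mathbb S_n$ satisfies
$$
\varepsilon G_\varepsilon(\mu/n)=\eta^2\sum_i\frac{\mu_i}{\eta^2n+\mu_i^2}\le\eta^2\big(3+\log(1/\eta)\big).\tag{21}
$$
To see this, split the distinct parts into three ranges:

* parts at most $\eta\sqrt n$ contribute at most $1$ to the sum;
* parts in $(\eta\sqrt n,\sqrt n]$ contribute at most $1+\log(1/\eta)$;
* there are at most $\sqrt n$ larger parts, and they contribute at most $1$.

On points of mass one, $\varepsilon G_\varepsilon(y)=\sum_i\varepsilon^2y_i/(\varepsilon^2+y_i^2)$. This function takes values in $[0,1]$ and is 1-Lipschitz in $\ell^1$, so its square is 2-Lipschitz. By Theorem 3(a), (20) and (21),
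$$
2\,\mathbb E\operatorname{dist}_{\ell^1}\big(X(\tau),\mathbb S_n/n\big)\ge\frac{b\eta^{7/2}}{16}-\eta^4\big(3+\log(1/\eta)\big)^2 .
$$
The right side is positive for small $\eta$. Some $t\in[0,t_0]$ attains at least this average. ∎

The rescaled chain always lies in $\mathbb S_n/n$. Thus $D_1(\lambda)\ge c(b)$ whenever $\ell(\lambda)\ge b\sqrt n$ and $n$ is large. This proves the "only if" part of (c).

For large $n$ there is $\lambda\in\mathbb S_n$ with $\ell(\lambda)\ge\sqrt n$. The function $f=\operatorname{dist}_{\ell^p}(\cdot,\mathbb S_n/n)$ is 1-Lipschitz and vanishes along the chain. By Proposition 13 and (19), with $\ell(\mu)\le\sqrt{2n}$,
$$P_tf(\lambda/n)\ge c\,n^{-(p-1)/(2p)}$$
for some $t\le T$. This gives both lower bounds in (a) and completes the proof of Theorem 1. ∎
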